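\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Jop}{\mathbf{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[The Liouville phenomenon via the maximum principle]
{The Liouville phenomenon for the Klein-Gordon equation
via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

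\begin{document}

\begin{abstract}
Hedenmalm has determined which growth bounds force a solution of
$u''_{xy}+u=0$ in a spacelike quarter-plane to vanish, given that it vanishes
on one boundary ray. We give a short proof of his theorems in all five growth
regimes, with the sharp constants and with counterexamples at equality. The
three subexponential regimes originally required the Hayman--Korenblum theorem,
Nevanlinna factorization, and the Ahlfors--Warschawski estimates. Here they
follow from the maximum principle, applied with three explicit functions. The
proof also allows the growth bound to be imposed on sparser sets of lines.
\end{abstract}

\maketitle

\section*{Overview of the paper}

Section \ref{sec:intro} states the uniqueness and sharpness theorems and
compares our proof with the original one. Section \ref{sec:basic} derives the
Laplace transform estimate, and Section \ref{sec:one} applies it to $q=1$.
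Section \ref{sec:aux} contains two lemmas, one for proving uniqueness and one
for building solutions. Sections \ref{sec:small}--\ref{sec:critical} treat, in
turn, $0<q<\frac12$, $\frac12<q<1$, $q>1$, and $q=\frac12$.

\section{Introduction}\label{sec:intro}

\subsection{The uniqueness problem}
By a \emph{unilateral solution} we mean a continuous function $u$ from
$Q=\R_{\ge0}\times\R_{\le0}$ to $\C$ which solves
\begin{equation}\label{eq:KG}
u''_{xy}+u=0
\end{equation}
in the interior of $Q$ in the sense of distributions, and has $u(0,y)=0$ for
all $y\le0$. Such solutions abound, since the values on the other boundary ray
are still free. The question is how fast a nontrivial one must grow. More
precisely, for an unbounded set $\calY\subset\R_{\le0}$, one asks when the
bound
\begin{equation}\label{eq:growth}
|u(x,y)|\le C\exp\big(\theta_1x^q+\Lambda(y)\big),
\qquad x\ge0,\quad y\in\calY,
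\end{equation}
implies that $u=0$. The case $q=1$, $\calY=\R_{\le0}$ goes back to unpublished
work of Bakan, as reported in \cite{Hed}. Hedenmalm \cite{Hed} treated every
$q>0$ and found the exact thresholds. Our purpose is to prove his results by
more elementary means.

\subsection{Liouville-type theorems in the five growth regimes}
Throughout, $\theta_1$ and $\theta_2$ are positive, and for $q>\frac12$ we put
$q''=q/(2q-1)$, so that $1/q+1/q''=2$.

\begin{defn}
A set $\calY\subset\R_{\le0}$ is \emph{thick} if $\dist(y,\calY)=o(|y|)$ as
$y\to-\infty$.
\end{defn}

\begin{thm}\label{thm:unique}
Let $u$ be a unilateral solution which satisfies \eqref{eq:growth} with
$\calY$ unbounded. Then $u=0$ on $Q$ in each of the following cases.
\begin{enumerate}
\item[(a)] $q=1$, $\Lambda(y)=\theta_2|y|$, and $\theta_1\theta_2<1$.
\item[(b)] $0<q<\frac12$, and $\Lambda:\calY\to\R$ is arbitrary.
\item[(c)] $\frac12<q<1$, $\Lambda(y)=\theta_2|y|^{q''}$, $\calY$ is thick,
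and
\[
(q\theta_1)^{1/q}(q''\theta_2)^{1/q''}<\sin^2\frac{\pi}{2q}.
\]
\item[(d)] $q=\frac12$, $\Lambda(y)=\exp(\theta_2\sqrt{|y|})$, $\calY$ is
thick, and $\theta_1\theta_2<2\pi$.
\item[(e)] $q>1$, $\Lambda(y)=\theta_2|y|^{q''}$, $\calY=\R_{\le0}$, and
$(q\theta_1)^{1/q}(q''\theta_2)^{1/q''}<1$.
\end{enumerate}
\end{thm}

Parts (a)--(e) are proved in Subsections \ref{ss:a}, \ref{ss:b}, \ref{ss:c},
\ref{ss:d}, and \ref{ss:e}, respectively.

\begin{rem}
These are the five theorems of \cite[Subsection 1.7]{Hed}, with weaker
hypotheses on $\calY$ in (c) and (d). Part (d) is proved there for
$\calY=\R_{\le0}$. Part (c) is proved there for \emph{asymptotic
$q$-coverings}: for some $M$, every sufficiently negative $y'$ satisfies
$|y'-y|\le M|y|\min\{1,|y|^{-q''/2}\}$ for some $y\in\calY$. Such a set is
thick. Indeed, $|y'|\le(1+M)|y|$, so $y\to-\infty$ with $y'$, and then
$y'/y\to1$. The thick set $\{-\e^{\sqrt n}:n=1,2,\ldots\}$ is not an
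asymptotic $q$-covering for any $q$.
\end{rem}

\subsection{Sharpness of the thresholds}
The next statement collects the theorems of \cite[Subsection 1.8]{Hed}.

\begin{thm}\label{thm:sharp}
Let $q$ and $\Lambda$ be as in {\rm(a)}, {\rm(c)}, {\rm(d)}, or {\rm(e)}, and
suppose that the corresponding strict inequality for $\theta_1,\theta_2$
fails. Then \eqref{eq:KG} has a continuous solution on $\R^2$ which vanishes
for $x\le0$, does not vanish identically on $Q$, and satisfies
\eqref{eq:growth} with $\calY=\R_{\le0}$.
\end{thm}

The proof is given in Subsections \ref{ss:sharp-c}, \ref{ss:sharp-ae}, and
\ref{ss:sharp-d}.

\subsection{The method and its relation to earlier work}
As in \cite{Hed}, for $q<1$ the growth bound makes a Laplace transform $G$ of
$u(\cdot,0)$ small on a subset $S$ of a half-plane. In \cite{Hed} one then
passes to the disk by conformal mapping and applies Nevanlinna factorization.
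The map is supplied by Hayman and Korenblum \cite{HK0,HK} when $q<\frac12$, and
is estimated by the Ahlfors--Warschawski theorem \cite{War} when $q=\frac12$.
Related function theory appears in the cyclicity problem for the atomic inner
function; see Beurling \cite{Beu} and, for a Phragm\'en--Lindel\"of approach,
Borichev, El-Fallah, and Hanine \cite{BEH}.

Our observation is that the strict inequalities in Theorem \ref{thm:unique}
leave enough room to do without the conformal map. It suffices to find a
\emph{barrier}: a holomorphic $\Phi$ whose real part is bounded above on
$\partial S$, and grows, but more slowly than $-\log|G|$, inside $S$. We then
apply the maximum principle to $G\e^{N\Phi}$ and let $N\to\infty$. This device
is classical, in the tradition of Phragm\'en and Lindel\"of \cite{PL}; compare
\cite[\S5.8]{Tit}. The barriers are elementary functions.
\medskip
\begin{center}
\small
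\begin{tabular}{@{}lll@{}}
\hline
Range of $q$ & The set $S$, for large $|w|$ & Barrier $\Phi(w)$\\
\hline
$0<q<\frac12$ & $\re w\ge|w|^{2q}$ & $w-w^\gamma$, \ $2q<\gamma<1$\\
$q=\frac12$ & $\re w\ge\mu|w|/\log|w|$ &
$w(\log w)^\beta$, \ $2\mu/\pi<\beta<2$\\
$\frac12<q<1$ & $|\arg w|\le\pi/(2\rho)$ & $w^\rho$, \ $1<\rho<q/(1-q)$\\
\hline
\end{tabular}
\end{center}
\medskip
The same room lets us dispense with the Laplace-method estimates, the covering
lemmas, and the asymptotics of Legendre transforms in \cite{Hed}.

Several other ingredients are Hedenmalm's, and we reprove them. They are the
evolution law for the Laplace transform, the argument for $q=1$, the resolvent
identity and moving truncation for $q>1$, and the use of Bromwich integrals
with phases of type $w^p$ and $w\log^2w$ to build counterexamples. Lemma
\ref{lem:trig} is his trigonometric inequality, in a form which one
differentiation proves. At $q=\frac12$ he gives two constructions, with an
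iterated logarithm in the phase at equality. We show that a dilation inside the
logarithm makes the first construction work at equality too.

No result of \cite{Hed} is assumed. We use the maximum principle, the theorems
of Cauchy and Liouville, the injectivity of the Fourier and Laplace transforms,
and, for $q>1$, the Phragm\'en--Lindel\"of theorem for a quadrant.

\section{Basic properties of unilateral solutions}\label{sec:basic}

\subsection{The evolution equation}
We write
\[
v(x,t)=u(x,-t),\qquad f=v(\cdot,0),\qquad \calT=-\calY,\qquad
\Jop g(x)=\int_0^xg(\xi)\,\diff\xi .
\]
Since $v''_{xt}=v$, the continuous function $v(x,t)-\int_0^x\int_0^tv$ has zero
mixed derivative. By mollification and continuity, its alternating sum over the
corners of $[0,x]\times[0,t]$ vanishes. As $v(0,\cdot)=0$, this says that
$v(\cdot,t)=f+\int_0^t\Jop v(\cdot,t')\,\diff t'$. The operator $\Jop$ is
bounded on each $C[0,X]$, so
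\begin{equation}\label{eq:evolution}
v(\cdot,t)=\e^{t\Jop}f,\qquad f=\e^{-t\Jop}v(\cdot,t).
\end{equation}
In particular, to show that $u=0$ it is enough to show that $f=0$.

\subsection{The Laplace transform}
For $w$ in the half-plane $\Pi=\{\re w>0\}$ we always write
\[
s=\re w,\qquad \phi=\arg w,\qquad
\sigma=\re\frac1w=\frac{s}{|w|^2}=\frac{\cos\phi}{|w|}.
\]
Powers and logarithms are principal. We put
\[
G(w)=\int_0^{\infty}\e^{-x/w}f(x)\,\diff x .
\]
By Fubini's theorem, $\Jop$ is bounded on $L^1(\R_{\ge0},\e^{-\sigma x}\diff x)$
and multiplies $\int_0^\infty\e^{-x/w}g(x)\,\diff x$ by $w$. Hence, if
$v(\cdot,t)$ lies in this space for some $t$, then \eqref{eq:evolution} shows
that $f$ does too, and that $G(w)=\e^{-tw}\int_0^\infty\e^{-x/w}v(x,t)\,\diff x$.
Thus
\begin{equation}\label{eq:basic}
|G(w)|\le\e^{-ts}\int_0^{\infty}\e^{-\sigma x}|v(x,t)|\,\diff x .
\end{equation}
When \eqref{eq:growth} holds with $q<1$, the function $G$ is therefore
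holomorphic in $\Pi$, and $G=0$ implies $f=0$.

\subsection{Normalization of the growth bound}\label{ss:normal}
Let $q\ge\frac12$. Replacing $v(x,t)$ by $v(cx,t/c)$, $c>0$, preserves the
equation and the hypotheses on $\calY$. For a suitable $c$, the bound
\eqref{eq:growth} becomes
\begin{equation}\label{eq:normal}
|v(x,t)|\le C\e^{a(x)+b(t)},\qquad x\ge0,\quad t\in\calT,
\end{equation}
where
\[
\begin{aligned}
a(x)&=\frac{(\kappa x)^q}{q},& b(t)&=\frac{(\kappa t)^{q''}}{q''},&
\kappa^2&=(q\theta_1)^{1/q}(q''\theta_2)^{1/q''}&&\text{if }q>\tfrac12,\\
a(x)&=2\kappa\sqrt x,& b(t)&=\e^{\sqrt t},&
\kappa&=\tfrac12\theta_1\theta_2&&\text{if }q=\tfrac12 .
\end{aligned}
\]
The inequalities in Theorem \ref{thm:unique} now read $\kappa<\kappa_q$, where
\[
\kappa_{1/2}=\pi,\qquad
\kappa_q=\sin\frac{\pi}{2q}\quad(\tfrac12<q<1),\qquad
\kappa_q=1\quad(q\ge1).
\]
The majorant increases with $\kappa$, so Theorem \ref{thm:sharp} needs proof
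only for $\kappa=\kappa_q$.

For $\frac12\le q<1$, put $A(\sigma)=\sup_{x\ge0}\{a(x)-\sigma x\}$. If
$\kappa<\kappa_q$, we enlarge $\kappa$ slightly, keeping it below $\kappa_q$.
This gives $\int_0^\infty|v(x,t)|\e^{-a(x)}\diff x\le C\e^{b(t)}$ with a new
constant, so that \eqref{eq:basic} yields
\begin{equation}\label{eq:master}
\log|G(w)|\le A(\sigma)+b(t)-ts+\log C,\qquad w\in\Pi,\quad t\in\calT .
\end{equation}

\section{The exponential case $q=1$}\label{sec:one}

\subsection{Uniqueness}\label{ss:a}

\begin{proof}[Proof of Theorem \ref{thm:unique}(a)]
Here $\kappa<1$. For real $w$ with $\kappa<w<1/\kappa$ and $t\in\calT$, the
bounds \eqref{eq:basic} and \eqref{eq:normal} give
$|G(w)|\le C\e^{(\kappa-w)t}/(w^{-1}-\kappa)$. Letting $t\to\infty$, we see
that the Laplace transform of $f$ vanishes on an interval. Hence $f=0$.
\end{proof}

\section{Two auxiliary lemmas}\label{sec:aux}

\subsection{Barriers}

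\begin{lem}\label{lem:barrier}
Let $S\subset\Pi$ be closed in $\C$ and contain all large positive numbers. Let
$G$ be holomorphic in $\Pi$, and let $\Phi$ be holomorphic near $S$. Suppose
that
\begin{enumerate}
\item[(i)] $\re\Phi$ is bounded above on $\partial S$, and tends to $+\infty$
along the positive axis;
\item[(ii)] for each $N=0,1,2,\ldots$, we have $G(w)\e^{N\Phi(w)}\to0$ as
$w\to\infty$ in $S$.
\end{enumerate}
Then $G=0$.
\end{lem}

\begin{proof}
Let $\re\Phi\le M$ on $\partial S$. By (ii) with $N=0$, we have $|G|\le K$ on
$S$ for some $K$. By (ii) and the maximum principle,
$|G\e^{N\Phi}|\le K\e^{NM}$ on $S$ for every $N$. Letting $N\to\infty$, we find
that $G$ vanishes at every point of $S$ where $\re\Phi>M$. These points include
a half-line, so $G=0$.
\end{proof}

\subsection{Solutions with a given phase}

\begin{lem}\label{lem:phase}
Let $\Psi$ be holomorphic in $\Pi$ and bounded on bounded subsets of $\Pi$.
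Then $v''_{xt}=v$ has a continuous solution on $\R^2$ such that $v=0$ for
$x\le0$, $v(\cdot,0)\not\equiv0$, and, for every $\sigma>0$,
\begin{equation}\label{eq:phase}
|v(x,t)|\le\sup_{\re(1/w)=\sigma}\exp\big(\sigma x+t\re w-\re\Psi(w)\big).
\end{equation}
In particular, if $\frac12\le q<1$ and
\begin{equation}\label{eq:target}
ts-\re\Psi(w)\le A(\sigma)+b(t),\qquad w\in\Pi,\quad t\ge0,
\end{equation}
then $|v(x,t)|\le\e^{a(x)+b(t)}$ for all $x,t\ge0$.
\end{lem}

\begin{proof}
Put
\[
v(x,t)=\frac1{2\pi\imag}\int_{\re\zeta=\sigma}
\exp\big(x\zeta+t/\zeta-\Psi(1/\zeta)\big)\frac{\diff\zeta}{(1+\zeta)^3}.
\]
The function $t/\zeta-\Psi(1/\zeta)$ is bounded in each half-plane
$\re\zeta\ge\sigma_0>0$, locally uniformly in $t$. So the integral does not
depend on $\sigma>0$, by Cauchy's theorem, and we may apply
$\partial_x\partial_t$ under the integral sign to get $v''_{xt}=v$. The
integral of $|1+\zeta|^{-3}$ over the line is $2(1+\sigma)^{-2}$. This gives
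\eqref{eq:phase} and, on letting $\sigma\to\infty$, also $v=0$ for $x\le0$. The
function $\e^{-\sigma x}v(x,0)$ is the Fourier transform of a nonzero
integrable function, so it is not identically zero. For the last assertion, let
$x>0$ and take $\sigma=a'(x)$. Then $\sigma x+A(\sigma)=a(x)$, since $a$ is
concave.
\end{proof}

\section{The case $0<q<\frac12$}\label{sec:small}

\subsection{Uniqueness}\label{ss:b}

\begin{proof}[Proof of Theorem \ref{thm:unique}(b)]
After increasing $q$ slightly, we may assume that
$C_t=\int_0^\infty|v(x,t)|\e^{-x^q}\diff x$ is finite for each $t\in\calT$. Fix
$\gamma$ with $2q<\gamma<1$, and put
\[
S=\{w:\ |w|\ge1,\ s\ge|w|^{2q}\},\qquad \Phi(w)=w-w^\gamma .
\]
We have $\re\Phi\le s-|w|^\gamma\cos(\pi\gamma/2)$. Since $s=|w|^{2q}$ on
$\partial S$, condition (i) of Lemma \ref{lem:barrier} holds. For $w\in S$ and
$x\ge0$,
\[
x^q=|w|^{2q}\big(x/|w|^2\big)^q\le s\big(1+x/|w|^2\big)=s+\sigma x .
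\]
Hence \eqref{eq:basic} gives $|G\e^{N\Phi}|\le C_t\,\e^{(N+1-t)s}$ on $S$.
Choosing $t\in\calT$ with $t>N+1$, we obtain (ii). Thus $G=0$.
\end{proof}

\section{The intermediate case $\frac12<q<1$}\label{sec:skew}

\subsection{Uniqueness}\label{ss:c}
Put $p=q/(1-q)>1$. Then $1/p+1/q''=1$ and $\kappa_q=\cos(\pi/(2p))$.
Differentiation gives
\[
A(\sigma)=\frac1p\Big(\frac\kappa\sigma\Big)^p,\qquad
\max_{t\ge0}\{ts-b(t)\}=\frac1p\Big(\frac s\kappa\Big)^p,
\]
with the maximum attained at $t_*=\kappa^{-p}s^{p-1}$. Since $s=|w|\cos\phi$
and $\sigma=|w|^{-1}\cos\phi$,
\begin{equation}\label{eq:sinh}
\max_{t\ge0}\{ts-b(t)\}-A(\sigma)
=\frac2p\,|w|^p\sinh\Big(p\log\frac{\cos\phi}{\kappa}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unique}(c)]
Since $\kappa<\cos(\pi/(2p))$, there is a $\rho$ with $1<\rho<p$ and
$\kappa<\cos(\pi/(2\rho))$. Put
\[
S=\{w:\ |w|\ge1,\ |\phi|\le\pi/(2\rho)\},\qquad \Phi(w)=w^\rho .
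\]
Condition (i) of Lemma \ref{lem:barrier} is clear. On $S$, the right-hand side
of \eqref{eq:sinh} is at least $\delta|w|^p$ for some $\delta>0$. As
$w\to\infty$ in $S$ we have $t_*\to\infty$, so by thickness we can choose
$t\in\calT$ with $t=(1+o(1))t_*$. Both $t_*s$ and $b(t_*)$ are constant
multiples of $s^p$, so $ts-b(t)$ is within $o(|w|^p)$ of its maximum. Now
\eqref{eq:master} gives $\log|G(w)|\le-(\delta+o(1))|w|^p$. Since $\rho<p$,
condition (ii) follows, and $G=0$.
\end{proof}

\subsection{A trigonometric inequality}

\begin{lem}\label{lem:trig}
Let $p>1$ and $\phi_0=\pi/(2p)$. Then
\[
\sinh\Big(p\log\frac{\cos\phi}{\cos\phi_0}\Big)\le\tan\phi_0\,\cos p\phi,
\qquad|\phi|<\frac\pi2 .
\]
\end{lem}

\begin{proof}
We must show that the even function
\[
D(\phi)=\frac1p\arsinh(\tan\phi_0\cos p\phi)-\log\frac{\cos\phi}{\cos\phi_0}
\]
is nonnegative. We have $D(\phi_0)=0$ and
\[
D'(\phi)=k(\sin\phi)-k(\sin\phi_0\sin p\phi),\qquad
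k(z)=\frac{z}{\sqrt{1-z^2}},
\]
where $k$ is increasing. If $\phi_0<\phi<\pi/2$, then $\sin\phi>\sin\phi_0$, so
$D'>0$. On $(0,\phi_0]$ the quotient $\sin p\phi/\sin\phi$ decreases, because
$p\cot p\phi<\cot\phi$. It is therefore at least $1/\sin\phi_0$, so $D'\le0$.
Thus $D$ has its minimum at $\phi_0$.
\end{proof}

\subsection{Counterexamples}\label{ss:sharp-c}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $\frac12<q<1$]
Here $\kappa=\cos\phi_0$. By \eqref{eq:sinh} and Lemma \ref{lem:trig}, the
function $\Psi(w)=\frac2p(\tan\phi_0)\,w^p$ satisfies \eqref{eq:target}. Apply
Lemma \ref{lem:phase}.
\end{proof}

\section{The superlinear case $q>1$}\label{sec:super}

\subsection{Uniqueness}\label{ss:e}

\begin{proof}[Proof of Theorem \ref{thm:unique}(e)]
Since $\kappa<1$, there is an $\epsilon\in(0,1)$ such that
\[
|v(x,t)|\le C\exp\big((1-\epsilon)(x^q/q+t^{q''}/q'')\big),\qquad x,t\ge0 .
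\]
Given $\sigma>0$, put $X=\sigma^{1/(q-1)}$, so that $X^q=\sigma X$. The concave
function $t^{q''}/q''$ has slope $1/\sigma$ and value $\sigma X/q''$ at
$t=\sigma^2X$. It lies below its tangent there, which means that
\[
X^q/q+t^{q''}/q''\le\sigma X+t/\sigma,\qquad t\ge0 .
\]
Hence $|\Jop v(X,t)|\le CX\e^{(1-\epsilon)(\sigma X+t/\sigma)}$, with $\Jop$
acting in the first variable. Next, we integrate the series
\eqref{eq:evolution} term by term:
\[
\int_0^\infty\e^{-t/\sigma}\Jop v(X,t)\,\diff t
=\sum_{n\ge0}\sigma^{n+1}\Jop^{n+1}f(X)
=\sigma\int_0^X\e^{\sigma(X-x)}f(x)\,\diff x .
\]
The same computation with $|f|$ justifies the interchange. It follows that
\begin{equation}\label{eq:trunc}
\Big|\int_0^X\e^{-\sigma x}f(x)\,\diff x\Big|
\le C\epsilon^{-1}X\e^{-\epsilon\sigma X}.
\end{equation}

Fix $\ell>0$ and consider $H(\zeta)=\int_0^\ell\e^{\zeta(\ell-x)}f(x)\,\diff x$.
This is an entire function of exponential type, bounded for $\re\zeta\le0$. Let
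$\sigma$ be so large that $X>\ell$. Since $x^q/q-\sigma x$ decreases on
$[0,X]$, we have $\sigma(\ell-x)\le(\ell^q-x^q)/q$ for $\ell\le x\le X$.
Writing $\int_0^\ell=\int_0^X-\int_\ell^X$ and using \eqref{eq:trunc}, we get
\[
|H(\sigma)|\le C\epsilon^{-1}X\e^{\sigma(\ell-\epsilon X)}
+\e^{\ell^q/q}\int_0^\infty|f(x)|\e^{-x^q/q}\,\diff x,
\]
which stays bounded as $\sigma\to+\infty$. By the Phragm\'en--Lindel\"of
theorem \cite[\S5.61]{Tit}, an entire function of exponential type which is
bounded on the two edges of a quadrant is bounded in that quadrant. So $H$ is
bounded in $\C$, and hence constant. As $H$ tends to $0$ along the negative
axis, $H=0$. Thus $f=0$ on $[0,\ell]$, and $\ell$ was arbitrary.
\end{proof}

\subsection{Counterexamples for $q\ge1$}\label{ss:sharp-ae}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $q\ge1$]
Here $\kappa=1$. Apply Lemma \ref{lem:phase} with $\Psi=0$. Since
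$\re w\le1/\sigma$ in \eqref{eq:phase}, we have, for $x,t\ge0$,
\[
|v(x,t)|\le\inf_{\sigma>0}\e^{\sigma x+t/\sigma}=\e^{2\sqrt{xt}}
\le\exp\big(x^q/q+t^{q''}/q''\big),
\]
by Young's inequality with the exponents $2q$ and $2q''$.
\end{proof}

\section{The critical case $q=\frac12$}\label{sec:critical}

\subsection{Uniqueness}\label{ss:d}
In this case $b(t)=\e^{\sqrt t}$ and
$A(\sigma)=\kappa^2/\sigma=\kappa^2|w|^2/s$.

\begin{proof}[Proof of Theorem \ref{thm:unique}(d)]
Since $\kappa<\pi$, we can choose $\mu$, $\beta$, and $\lambda$ with
\[
\kappa<\mu<\pi\beta/2<\pi,\qquad(\kappa/\mu)^2<\lambda<1 .
\]
Write $L=\log|w|$, and put
\[
S=\{w:\ |w|\ge2,\ \cos\phi\ge\mu/L\},\qquad\Phi(w)=w(\log w)^\beta .
\]
Expanding $(\log w)^\beta=L^\beta(1+\imag\phi/L)^\beta$ for large $|w|$, we get
\begin{equation}\label{eq:expand}
\re\Phi(w)=|w|L^\beta\Big(\cos\phi-\frac{\beta\phi\sin\phi}{L}+O(L^{-2})\Big).
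\end{equation}
As $w\to\infty$ along $\partial S$, we have $\cos\phi=\mu/L$ and
$\phi\sin\phi\to\pi/2$. The bracket in \eqref{eq:expand} then equals
$(\mu-\pi\beta/2+o(1))/L$, which is eventually negative. So condition (i) of
Lemma \ref{lem:barrier} holds.

Now let $w\to\infty$ in $S$, where $|w|\le sL/\mu$. Then \eqref{eq:expand} gives
$\re\Phi\le(1+o(1))sL^\beta$, and $A(\sigma)\le(\kappa/\mu)^2sL^2$. By
thickness, choose $t\in\calT$ with $t=(\lambda+o(1))L^2$. Then
$b(t)=|w|^{\sqrt\lambda+o(1)}=o(s)$, and \eqref{eq:master} becomes
\[
\log|G(w)|\le\big((\kappa/\mu)^2-\lambda+o(1)\big)\,sL^2 .
\]
Since $(\kappa/\mu)^2<\lambda$ and $\beta<2$, condition (ii) follows, and $G=0$.
\end{proof}

\subsection{Counterexamples}\label{ss:sharp-d}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $q=\frac12$]
Here $\kappa=\pi$. By Lemma \ref{lem:phase}, it suffices to verify
\eqref{eq:target} for
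\[
\Psi(w)=2w\log^2(1+32w).
\]
Write $\log(1+32w)=h+\imag\eta$ and $\tau=|\tan\phi|$. Then $h>0$,
$|\eta|<\pi/2$, and $32|w|\le\e^h$. Also, $|\im w|=s\tau$ and
$A(\sigma)=\pi^2s(1+\tau^2)$. Therefore
\[
\re\Psi(w)+A(\sigma)=2s(h^2-\eta^2)-4h\eta\im w+\pi^2s(1+\tau^2)
\ge s\big(h^2+(h-\pi\tau)^2\big).
\]
With $r=\sqrt t$, it remains to show that
\[
E:=s\big(r^2-h^2-(h-\pi\tau)^2\big)\le\e^r,
\]
and we may assume that $E>0$. If $h\le\frac45r$, then
\[
E\le|w|r^2\le\tfrac1{32}r^2\e^{4r/5}\le\e^r,
\]
because $r^2\e^{-r/5}\le100/\e^2<32$. If $h>\frac45r$, then $E>0$ forces $h<r$
and $|h-\pi\tau|<\frac35r$. Hence $\pi\tau>\frac15r$, so that
$sr\le5\pi s\tau\le5\pi|w|$. As $10\pi<32$, we conclude that
\[
E\le2sr(r-h)\le10\pi|w|(r-h)\le\e^h(r-h)\le\e^r.\qedhere
\]
\end{proof}

\end{document}
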